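\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Exact angular statistics of stretched polymers in a fluctuating shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine in closed form the joint probability density function (PDF) of the azimuthal angle $\phi$ and the polar angle $\theta$ of stretched polymers in a three-dimensional fluctuating flow that is dominated by a mean shear $S$. Previous work gave this PDF only numerically or through its tail exponents. A change of variables shows that it is the Green function of Kolmogorov's diffusion operator. The PDF of $\theta$ is a Scorer function, and the distribution of the tumbling planes is algebraic. We prove that the same law holds for a wide class of anisotropic, non-Gaussian fluctuations with finite correlation time. In this class the Lyapunov spectrum tends to $(c,0,-c)(D_yS^2)^{1/3}$, where $c=0.3645\ldots$ and $D_y$ is a Green--Kubo integral of one velocity gradient. The class includes a model of the viscous sublayer in which the fluctuations grow with the shear and $\lambda_1\sim S^{5/3}$. For isotropic white noise of strength $D$, the formula holds on the whole sphere of directions with an error $o((D/S)^{1/3})$ in total variation. This fixes the leading anisotropy of the orientation tensor and the shear-thinning coefficient of rigid dumbbells.
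\end{abstract}
\maketitle

\section{Introduction}

Long polymers act on a turbulent fluid once the flow has stretched them, and the stress they exert depends on where they point.\cite{Bird} In a shear flow a stretched molecule lies close to the streamwise axis most of the time. Velocity fluctuations occasionally push it across this axis, and it then tumbles. Its orientation is described by the azimuthal angle $\phi$ in the shear plane and the polar angle $\theta$ out of that plane.

Davoudi and Schumacher\cite{DS} measured the statistics of both angles in simulations of Hookean dumbbells in a Navier--Stokes shear flow. They found a PDF of $\phi$ that becomes more asymmetric with the shear rate $S$, a symmetric PDF of $\theta$, and a largest Lyapunov exponent $\lambda_1\sim S^{3/2}$. They also stressed that real fluctuations are correlated in time and cannot be adjusted independently of $S$.

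The analytical theory concerns flows in which the shear dominates. Chertkov {\it et al.}\cite{CKLT} expressed the tail of the joint angular PDF through a function $U$ that remained undetermined. They also found a second power-law tail in $\theta$ whose exponent they left open. For white noise, Turitsyn\cite{Turitsyn} obtained the PDF of $\phi$ alone and the prefactor of $\lambda_1\sim S^{2/3}$, and he related the open exponent to a large-deviation function. The equation for $\phi$ is solvable because it is one-dimensional. It also occurs in the theory of disordered chains\cite{FL,DG} and of noisy nilpotent systems.\cite{APW,PW}

The equation for both angles is older, since it describes a thin Brownian rod in strong shear.\cite{HL} The rod problem has been treated by truncated expansions in spherical harmonics.\cite{SS,Talbot} Van Leeuwen and Bl\"ote\cite{vLB} solved its strong-shear limit on a grid. We know of no analytical solution.

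This paper has two parts. The first solves the equation for both angles exactly (Theorem~1). It then proves that the solution is universal when the fluctuations are anisotropic, non-Gaussian, correlated in time, and dependent on $S$ (Theorem~2). The second part derives the angular statistics from this solution. It also shows that for isotropic noise the formula is accurate enough to capture the rare tumbling events that determine the stress (Theorem~3). All results concern the shear-dominated regime. They do not cover the strong bulk fluctuations simulated in Ref.~\onlinecite{DS}.

Section II introduces the model. Section III contains the exact solution and the stretching rates, and Sec.~IV the consequences for the polymers. We close with a summary.

\section{Model and equations}

\subsection{Advecting fluid}
The velocity is ${\bf u}=Sy\,{\bf e}_x+{\bf v}$ with $S>0$. Its gradient along the path of a molecule is $SN+\sigma(t)$, where $N={\bf e}_x\otimes{\bf e}_y$ and $\sigma_{ij}=\partial_jv_i$. We take $\sigma$ to be a stationary, traceless random process with zero mean. Two Green--Kubo integrals,
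\begin{equation}
D_y=\int_0^\infty\langle\sigma_{yx}(0)\sigma_{yx}(t)\rangle\,dt,\qquad
D_z=\int_0^\infty\langle\sigma_{zx}(0)\sigma_{zx}(t)\rangle\,dt,
\end{equation}
are assumed to be positive. We also assume $\int_{-\infty}^\infty\langle\sigma_{yx}(0)\sigma_{zx}(t)\rangle\,dt=0$, which holds whenever the statistics is invariant under $z\to-z$. The natural scales of the two angles are
\begin{equation}
a=(D_y/S)^{1/3},\qquad b=a\,(D_z/D_y)^{1/2}.
\end{equation}
With $T={\rm diag}(1,a,b)$ and a correlation time $t_c$, we define
\begin{equation}
\delta=(Sa\,t_c)^{1/2},\qquad \xi(t)=\frac{t_c}{\delta}\,T^{-1}\sigma(t_ct)\,T .
\label{xi}
\end{equation}

We call a sequence of such flows {\it shear-dominated} if the following two conditions hold.
\begin{itemize}
\item[(C1)] The moments $\langle|\xi|^4\rangle$ are bounded. There is a fixed nonincreasing function $\alpha$ with $\int_0^\infty\sqrt{\alpha(t)}\,dt<\infty$ such that
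$|{\rm Prob}(A\cap B)-{\rm Prob}(A){\rm Prob}(B)|\le\alpha(t)$
whenever $A$ depends on $\xi$ before time $0$ and $B$ on $\xi$ after time $t$.
\item[(C2)] $\delta\to0$, and $\langle\xi_{ij}^2\rangle\to0$ for all entries other than $yx$ and $zx$.
\end{itemize}
Gaussian white noise, in the Stratonovich sense, is also admitted. In that case we put $t_c=1/(Sa)$, and the only requirement is that the intensities of all entries of $\xi$ other than $yx$ and $zx$ tend to zero. Examples follow in Sec.~\ref{sec:examples}.

\subsection{Stretched dumbbells}
As in Refs.~\onlinecite{CKLT} and \onlinecite{Turitsyn}, the extension is taken to be far above its thermal value and below the scale on which the velocity ceases to be linear. The end-to-end vector then obeys
\begin{equation}
\dot{\bf R}=(SN+\sigma){\bf R}-\frac{{\bf R}}{2\tau}.
\end{equation}
The spring changes only the length $R$. The direction ${\bf n}={\bf R}/R$ is therefore the same for every force law, and we drop the last term. We identify ${\bf n}$ with $-{\bf n}$ and write
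${\bf n}=(\cos\phi\cos\theta,\sin\phi\cos\theta,\sin\theta)$ with $|\phi|,|\theta|\le\pi/2$.

In time units of $t_c$, the rescaled vector ${\bf r}=(x,y,z)=T^{-1}{\bf R}$ satisfies
\begin{equation}
\dot{\bf r}=(\delta^2N+\delta\,\xi(t))\,{\bf r}.
\label{req}
\end{equation}
This anisotropic rescaling is the one used for nilpotent systems.\cite{PW} We describe the direction by
\begin{equation}
\Phi=\frac yx=\frac{\tan\phi}{a},\qquad \Theta=\frac zx=\frac{\tan\theta}{b\cos\phi}.
\end{equation}
If $a,b\to0$, then $(\phi/a,\theta/b)$ has the same limit law as $(\Phi,\Theta)$.

The initial direction is isotropic and independent of the flow. By a {\it stationary law} we mean any limit point, for long times, of the time-averaged distribution of the direction.

\subsection{Stretching rates}
Let $W(t,t')$ be the propagator of the gradient $SN+\sigma$. The Lyapunov exponents are
\begin{equation}
\lambda_1=\lim_{t\to\infty}\frac{\langle\ln\|W(t,0)\|\rangle}{t},\qquad
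\lambda_3=-\lim_{t\to\infty}\frac{\langle\ln\|W(t,0)^{-1}\|\rangle}{t},
\end{equation}
and $\lambda_2=-\lambda_1-\lambda_3$. They are unchanged by the rescaling with $T$. If ${\bf e}$ is the most strongly stretched unit vector of $W$, then $\|W\|\,|{\bf n}\cdot{\bf e}|\le|W{\bf n}|\le\|W\|$. Hence $\langle\ln|W(t,0){\bf n}|\rangle/t\to\lambda_1$ whenever ${\bf n}$ is independent of the flow and has a bounded density.

\section{Stretching properties of the shear flow}

\subsection{Exact solution of the reduced model}
Suppose first that $\sigma_{yx}$ and $\sigma_{zx}$ are independent white noises and that all other entries vanish. In the time $s=Sa\,t$, and for any $S$,
\begin{equation}
dx=y\,ds,\qquad dy=\sqrt2\,x\,dB_1,\qquad dz=\sqrt2\,x\,dB_2,
\label{sde}
\end{equation}
with independent Brownian motions $B_1,B_2$. The generator is
\begin{equation}
L=y\,\partial_x+x^2\Delta_\perp,\qquad \Delta_\perp=\partial_y^2+\partial_z^2 .
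\end{equation}
The stationary Fokker--Planck equation for the direction reads
\begin{equation}
\partial_\Phi(\Phi^2P)+\partial_\Theta(\Phi\Theta P)+\partial_\Phi^2P+\partial_\Theta^2P=0 .
\label{fp}
\end{equation}
This is the equation that was solved numerically in Ref.~\onlinecite{vLB}. It has to be supplemented by the rule that probability leaving at infinity during a tumble returns from the opposite side.

\medskip\noindent
{\bf Theorem 1.} {\it The direction in (\ref{sde}) has the invariant probability density}
\begin{equation}
P(\Phi,\Theta)=\frac{J}{2\sqrt\pi}\int_0^\infty\!\sqrt u\,
\exp\!\Big[-\frac{u^3}{3}+\Phi u^2-\Big(\Phi^2+\frac{\Theta^2}{4}\Big)u\Big]du,
\qquad J=\frac{3^{1/3}}{\Gamma(1/3)^2}.
\label{main}
\end{equation}
{\it Equivalently, let $u^3/12$ have the Gamma distribution of shape $1/6$, and let $Z_1,Z_2$ be standard normal variables, all three independent. Then $P$ is the density of}
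\begin{equation}
\Phi=\frac u2+\frac{Z_1}{\sqrt{2u}},\qquad \Theta=\sqrt{\frac2u}\,Z_2 .
\label{mixture}
\end{equation}

\noindent{\it Proof.} The key step is the substitution $X=x^3/3$, which gives
\begin{equation}
L=x^2\,(y\,\partial_X+\Delta_\perp).
\end{equation}
The bracket is the generator of Kolmogorov's diffusion.\cite{Kolmogorov} Its kernel, up to a constant factor, is
\begin{equation}
p_t=t^{-5/2}\exp\Big[-\frac{y^2+z^2}{4t}-\frac{3(X-yt/2)^2}{t^3}\Big],
\qquad \partial_tp_t=(-y\,\partial_X+\Delta_\perp)p_t .
\end{equation}
The exponent is a negative definite quadratic form in $(Xt^{-3/2},yt^{-1/2},zt^{-1/2})$. Away from the origin, $p_t$ and all its derivatives therefore vanish rapidly as $t\to0$ and are integrable as $t\to\infty$. It follows that $\int_0^\infty p_t\,dt$ is smooth and positive there, and that it is annihilated by $-y\,\partial_X+\Delta_\perp$.

Setting $u=1/t$ and $X=x^3/3$, we obtain the function
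\begin{equation}
\psi(x,y,z)=\frac{J}{2\sqrt\pi}\int_0^\infty\!\sqrt u\,
\exp\!\Big[-\frac{x^6u^3}{3}+x^3yu^2-\Big(y^2+\frac{z^2}{4}\Big)u\Big]du .
\label{psi}
\end{equation}
It is smooth and positive for ${\bf r}\ne0$, even, and homogeneous of degree $-3$. It satisfies
\begin{equation}
y\,\partial_x\psi=x^2\Delta_\perp\psi .
\label{psieq}
\end{equation}

For a matrix $A$, write $X_A=(A{\bf r})\cdot\nabla$, and let $X_{ij}=r_j\partial_i$. If $A$ is traceless and $H$ is homogeneous of degree $-3$, then $X_AH$ has zero integral over the unit sphere. Indeed, $X_AH$ is the divergence of $H\,A{\bf r}$, and this field has the same flux through all spheres centered at the origin. We can thus integrate $L=X_N+X_{yx}^2+X_{zx}^2$ by parts on the sphere. By (\ref{psieq}), $\int\psi\,Lf\,d\Omega=0$ for every smooth function $f$ of the direction.

For a diffusion with smooth coefficients on a compact manifold, a probability measure that gives zero mean to all $Lf$ is invariant (Ref.~\onlinecite{EK}, Theorem~4.9.17). So $\psi\,d\Omega$ is invariant, and the rule at infinity is automatically included. By homogeneity, its density in the chart $x=1$ is $\psi(1,\Phi,\Theta)=P(\Phi,\Theta)$.

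Finally, the exponent in (\ref{main}) equals $-u(\Phi-u/2)^2-u\Theta^2/4-u^3/12$. Integration over $\Phi$ and $\Theta$ leaves the weight
\begin{equation}
J\sqrt\pi\,u^{-1/2}e^{-u^3/12}\,du .
\label{weight}
\end{equation}
Its mass is $J\sqrt\pi\,12^{1/6}\Gamma(1/6)/3=1$, because $\Gamma(1/6)=2^{-1/3}(3/\pi)^{1/2}\Gamma(1/3)^2$. This proves the normalization and (\ref{mixture}). \hfill$\square$

\medskip
Equation (\ref{fp}) can also be checked directly. Its left side, applied to the integrand in (\ref{main}), equals $\partial_u\{u^{3/2}(2\Phi-u)\exp[\cdots]\}$.

Integrating (\ref{main}) over $\Theta$ recovers the known marginal,\cite{FL,Turitsyn}
\begin{equation}
P_\Phi(\Phi)=J\,e^{-\Phi^3/3}\int_{-\infty}^{\Phi}e^{w^3/3}\,dw,\qquad P_\Phi'+\Phi^2P_\Phi=J .
\label{pphi}
\end{equation}
The constant $J\approx0.2010$ is thus the tumbling rate in units of $Sa$. The principal-value mean of $\Phi$ follows from (\ref{mixture}) and (\ref{weight}) by monotone convergence:
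\begin{equation}
c=\lim_{M\to\infty}\int_{-M}^M\Phi P_\Phi\,d\Phi=\frac{\langle u\rangle}{2}=\frac{\pi J}{\sqrt3}\approx0.3645 .
\label{c}
\end{equation}
This is the known constant of the planar problem.\cite{DG,Turitsyn}

\subsection{Invariant measures of the reduced model}
The density $P$ is not the only invariant law of (\ref{sde}), since a molecule along ${\bf e}_z$ never moves. To exclude this state later we also need the transposed dynamics,
\begin{equation}
dk_y=k_x\,ds,\qquad dk_x=\sqrt2\,(k_y\,dB_1+k_z\,dB_2),\qquad dk_z=0,
\label{dual}
\end{equation}
whose generator we call $L'$. The underlying idea is that a matrix product and its transpose have the same norm but different invariant subspaces. It comes from work on the continuity of Lyapunov exponents.\cite{FK,Hennion}

\medskip\noindent
{\bf Lemma 1.} {\it (i) In (\ref{sde}), the length $\ell=(x^2+y^2)^{1/2}$ satisfies $s^{-1}\ln\ell(s)\to c$ almost surely if $\ell(0)\neq0$.

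(ii) Every invariant law of the direction in (\ref{sde}) has the form $\mu=(1-q)P+q\,\delta_{{\bf e}_z}$ with $0\le q\le1$, and $\int L\ln|{\bf r}|\,d\mu=(1-q)c$.

(iii) The direction in (\ref{dual}) has a unique invariant law $\mu'$, and $\int L'\ln|{\bf k}|\,d\mu'=c$.}

\medskip\noindent{\it Proof.} (i) The direction of $(x,y)$ is itself a Markov process on a circle. On the chart $x\ne0$, an invariant measure solves $(p'+\Phi^2p)'=0$. It is thus a combination of $P_\Phi$ and $e^{-\Phi^3/3}$, and the second function is not integrable. An atom at $x=0$ is not invariant, because $L$ reduces there to the nonzero drift $y\,\partial_x$. So $P_\Phi$ is the only invariant law on the circle.

For a Feller process on a compact space with a unique invariant law, time averages of continuous functions converge almost surely from every starting point.\cite{Breiman} In It\^o's formula for $\ln\ell$, the martingale has bounded coefficients and is $o(s)$. Hence $s^{-1}\ln\ell\to\int P_\Phi\,L\ln\ell\,d\Phi$.

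Put $\gamma(\Phi)=\frac12\ln(1+\Phi^2)$. Then $L\ln\ell=\Phi+\gamma''-\Phi^2\gamma'$, and (\ref{pphi}) gives
\begin{equation}
\int_{-M}^M(\gamma''-\Phi^2\gamma')P_\Phi\,d\Phi=\big[\gamma'P_\Phi-J\gamma\big]_{-M}^{M}\to0 .
\end{equation}
By (\ref{c}), the limit is $c$.

(ii) The point ${\bf e}_z$ and its complement are both invariant. Two invariant laws on the complement project to the same law $P_\Phi$ on the circle. We can therefore draw one initial vector from each law so that their $(x,y)$ agree, and drive both with the same noise. The difference of their $z$ components stays constant while $\ell\to\infty$. The two directions merge, so the two laws coincide.

The function $\ln(|{\bf r}|/\ell)$ depends only on the direction, and it is integrable under $P$ since $\psi$ is bounded on the sphere. In the stationary state, $\ln|{\bf r}|$ and $\ln\ell$ therefore have the same mean growth rate $c$. At ${\bf e}_z$ one has $L\ln|{\bf r}|=0$.

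(iii) On the invariant circle $k_z=0$, the pair $(k_y,k_x)$ obeys the planar system of part (i). It remains to exclude an invariant law on $k_z\neq0$. With the normalization $k_z=1$, such a law would be an invariant probability for $(k_y,k_x)\in\mathbb R^2$.

Draw two independent samples from it and drive them with the same noise. Their difference solves the planar system, so by (i) it diverges unless it vanishes initially. But the difference of two stationary variables cannot diverge with positive probability. The law is therefore a point mass. This is impossible, because $k_x$ has quadratic variation at least $2s$. \hfill$\square$

\subsection{General fluctuations}
We now return to the full equation (\ref{req}).

\medskip\noindent
{\bf Theorem 2.} {\it Along every shear-dominated sequence of flows, the stationary laws of $(\Phi,\Theta)$ converge weakly to the density (\ref{main}), and}
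\begin{equation}
\frac{(\lambda_1,\lambda_2,\lambda_3)}{(D_yS^2)^{1/3}}\longrightarrow(c,0,-c).
\label{spectrum}
\end{equation}

\noindent{\it Proof.} We first derive an averaged equation, following the usual method for weakly perturbed systems.\cite{Khas} Let $f$ be a smooth function of the direction, or let $f=\ln|{\bf r}|$. In both cases the functions $X_{ij}f$ are smooth functions of the direction. Put $F(t)=\langle f({\bf r}(t))\rangle$ and $t_0=\delta^{-1/3}$. We claim that, uniformly for $t\ge2t_0$,
\begin{equation}
\delta^{-2}F'(t)=\langle Lf({\bf r}(t))\rangle+o(1).
\label{avg}
\end{equation}

By (\ref{req}), $F'=\delta^2\langle X_Nf\rangle+\delta\langle X_{\xi(t)}f\rangle$. The mean of $X_{\xi(t)}f({\bf r}(0))$ vanishes, since ${\bf r}(0)$ is independent of $\xi$. Integrating from $0$ to $t$ at fixed $\xi(t)$ gives
\begin{equation}
\delta^{-2}F'(t)=\langle X_Nf({\bf r}(t))\rangle
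+\delta\int_0^t\!\langle X_NX_{\xi(t)}f({\bf r}(t'))\rangle\,dt'
+\int_0^t\!\langle X_{\xi(t')}X_{\xi(t)}f({\bf r}(t'))\rangle\,dt' .
\label{expand}
\end{equation}
We use Davydov's inequality,\cite{Davydov} conditionally on ${\bf r}(0)$. If $Y_1$ and $Y_2$ depend on time intervals a distance $t$ apart, their covariance is at most $C\sqrt{\alpha(t)}\,\|Y_1\|_{p_1}\|Y_2\|_{p_2}$ for $1/p_1+1/p_2=1/2$. Here and below, $C$ denotes constants that are uniform along the sequence.

Both integrands in (\ref{expand}) are then bounded by $C\sqrt{\alpha(t-t')}$. The second term is $O(\delta)$. In the third term, the range $t-t'>t_0$ contributes at most $C\int_{t_0}^\infty\sqrt\alpha$. In the remaining range we make three changes to the integrand.
\begin{enumerate}
\item Replace ${\bf r}(t')$ by ${\bf r}(t-2t_0)$. The direction moves with speed at most $C(\delta^2+\delta|\xi|)$, so the error is $O(\delta t_0)$.
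\item Factor out the mean of $\xi_{ij}(t')\xi_{kl}(t)$. The error is $O(\sqrt{\alpha(t_0)})$.
\item Replace ${\bf r}(t-2t_0)$ by ${\bf r}(t)$ in the other factor. The error is $O(\delta t_0)$.
\end{enumerate}
The total error is $O(\delta t_0^2+t_0\sqrt{\alpha(t_0)}+\int_{t_0}^\infty\sqrt\alpha)$. It tends to zero because $\sqrt\alpha$ is monotone and integrable. The third term thus becomes
\begin{equation}
\sum G_{ij,kl}\,\langle X_{ij}X_{kl}f({\bf r}(t))\rangle,\qquad
G_{ij,kl}=\int_0^\infty\langle\xi_{ij}(0)\xi_{kl}(t)\rangle\,dt .
\label{gk}
\end{equation}

The definition (\ref{xi}) gives $G_{yx,yx}=G_{zx,zx}=1$ and $G_{yx,zx}+G_{zx,yx}=0$. The operators $X_{yx}$ and $X_{zx}$ commute, so the mixed terms cancel. All other coefficients tend to zero by (C2) and dominated convergence. This proves (\ref{avg}). For white noise, It\^o's formula gives the term (\ref{gk}) without error, and (\ref{avg}) follows again.

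Next we average (\ref{avg}) over a long time. The left side tends to zero if $f$ is a function of the direction. It tends to $\lambda_1t_c/\delta^2=\lambda_1/(Sa)$ if $f=\ln|{\bf r}|$. The space of directions is compact, so every subsequence of stationary laws has a weak limit point $\mu$. This limit gives zero mean to all $Lf$ and is therefore invariant. By Lemma~1(ii), along the corresponding subsequence,
\begin{equation}
\mu=(1-q)P+q\,\delta_{{\bf e}_z},\qquad \lambda_1/(Sa)\to(1-q)c .
\label{first}
\end{equation}

To find $q$, let $\widetilde W$ be the propagator of (\ref{req}). Put ${\bf k}(t)=\widetilde W(0,-t)^{\sf T}{\bf k}(0)$ with an independent isotropic ${\bf k}(0)$. Then $\dot{\bf k}=(\delta^2N+\delta\,\xi(-t))^{\sf T}{\bf k}$. The mean growth rate of $\ln|{\bf k}|$ is again $\lambda_1t_c$, by stationarity and since transposition preserves the norm. The mixing condition is symmetric under time reversal. The preceding argument therefore applies with $L'$ in place of $L$, and Lemma~1(iii) gives $\lambda_1/(Sa)\to c$. Comparison with (\ref{first}) shows that $q=0$. Thus $P$ is the only limit point, and $Sa=(D_yS^2)^{1/3}$.

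Finally, $-\lambda_3$ is the largest exponent of the gradient $-SN-\sigma(-t)$. The reflection $x\to-x$ turns this into another shear-dominated sequence with the same $a$. Hence $\lambda_3/(Sa)\to-c$, and $\lambda_2/(Sa)\to0$ follows from the vanishing sum. \hfill$\square$

\section{Polymer stretching}

\subsection{Angular statistics}
We now collect the properties of the universal law. Integration of (\ref{main}) over $\Phi$ gives the PDF of the polar angle,
\begin{equation}
P_\Theta(\Theta)=\frac J2\int_0^\infty e^{-u^3/12-u\Theta^2/4}\,du
=2^{-1/3}\pi J\;{\rm Hi}\big(-2^{-4/3}\Theta^2\big),
\label{ptheta}
\end{equation}
where ${\rm Hi}(w)=\pi^{-1}\int_0^\infty e^{-t^3/3+wt}\,dt$ is the Scorer function. This PDF is symmetric and decreases monotonically with $|\Theta|$. Its tail is $2J/\Theta^2$, exactly twice the tail $J/\Phi^2$ of the azimuthal angle.

The asymmetry that was introduced in Ref.~\onlinecite{DS} can be resolved in both angles:
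\begin{equation}
P(\Phi,\Theta)-P(-\Phi,\Theta)=\frac{J}{\sqrt\pi}\int_0^\infty\!\sqrt u\,\sinh(\Phi u^2)\,
e^{-u^3/3-(\Phi^2+\Theta^2/4)u}\,du .
\label{asym}
\end{equation}
It is positive for every $\Phi>0$ and every $\Theta$. Its total weight follows from (\ref{pphi}), in which the regions $0<w<\Phi$ and $w<\Phi<0$ contribute equally. Only the region $w<0<\Phi$ remains, so that
\begin{equation}
{\rm Prob}(\phi>0)-{\rm Prob}(\phi<0)\to J\Big(\int_0^\infty e^{-w^3/3}\,dw\Big)^2=\frac13 .
\end{equation}
The total asymmetry therefore saturates at a value that is independent of the fluctuations.

The far tail is given by $\psi$ on the plane $x=0$. Since $\psi$ is a smooth function of $(x^3,y,z)$ and is homogeneous,
\begin{equation}
P(\Phi,\Theta)=\frac{2J}{(4\Phi^2+\Theta^2)^{3/2}}\Big[1+O\big((\Phi^2+\Theta^2)^{-3/2}\big)\Big]
\label{tail}
\end{equation}
uniformly in all directions. Within the shear-dominated class, this answers both questions left by Ref.~\onlinecite{CKLT}. First, the tail at fixed $\Phi$ is $2J|\Theta|^{-3}$, so the open exponent equals 3. Second, the tail was written there as $U(\zeta)/(|\sin\phi|^3\cos^2\theta)$, where $\zeta=\tan\theta/\sin\phi=R_z/R_y$ labels the plane in which the molecule tumbles. Equation (\ref{tail}) corresponds to
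\begin{equation}
U(\zeta)=\frac{2Ja^2}{b}\Big(4+\frac{a^2\zeta^2}{b^2}\Big)^{-3/2}.
\label{U}
\end{equation}
In particular, the law of $\Theta/\Phi$, conditioned on $|\Phi|>M$, tends to the density $2(4+w^2)^{-3/2}$ as $M\to\infty$. Half of all tumbles have $|R_z/R_y|<2b/(\sqrt3\,a)$.

\subsection{Dependence on the shear rate}
\label{sec:examples}
Three families of flows show the range of Theorem~2. Their scalings are listed in Table~\ref{tab}.

The first is white noise with any fixed covariance and $S\to\infty$. The intensities of the entries of $\xi$ other than $yx$ and $zx$ are $O(S^{-2/3})$, so the sequence is shear-dominated.

The second is $\sigma=\kappa\,\hat\sigma$ with $\kappa\to0$ at fixed $S$. Here $\hat\sigma$ is any fixed process with the mixing and moment properties in (C1). Then $\delta\propto\kappa^{1/3}$, the entries $\xi_{yx}$ and $\xi_{zx}$ do not depend on $\kappa$, and all others are $O(\kappa^{2/3})$.

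In the third family the fluctuations are tied to the shear. At a distance $y$ from a no-slip wall, incompressibility gives $v_x,v_z\propto y$ and $v_y\propto y^2$. With the wall coordinate $y^+=y(S/\nu)^{1/2}$, where $\nu$ is the kinematic viscosity, we model the gradient in the viscous sublayer by
\begin{equation}
\sigma_{ij}(t)=S\,(y^+)^{m_{ij}}\hat\sigma_{ij}(St),\qquad
m=\begin{pmatrix}1&0&1\\2&1&2\\1&0&1\end{pmatrix},
\label{wall}
\end{equation}
with a fixed process $\hat\sigma$ as before. Wall scaling and a frozen wall distance are assumptions of this model. Note that $\sigma_{xy}$ and $\sigma_{zy}$ are as large as the mean shear itself.

Take $t_c=1/S$ and write $D_y=d\,S(y^+)^4$. Then $a=d^{1/3}(y^+)^{4/3}$, $b\propto(y^+)^{1/3}$ and $\delta\propto(y^+)^{2/3}$. By (\ref{xi}), the entries of $\xi$ carry the powers
\begin{equation}
\frac13\begin{pmatrix}1&2&2\\0&1&1\\0&1&1\end{pmatrix}
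\end{equation}
of $y^+$. Conditions (C1) and (C2) hold as $y^+\to0$, and Theorem~2 gives
\begin{equation}
\lambda_1\simeq c\,d^{1/3}S\,(y^+)^{4/3}=c\,d^{1/3}\,(y^2/\nu)^{2/3}\,S^{5/3}.
\label{wallexp}
\end{equation}
At a fixed distance within the sublayer, the stretching rate grows faster than $S$, while the angular law keeps the form (\ref{main}). The planar white-noise theory was applied to near-wall rods by Cui {\it et al.}\cite{Cui}

\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
fluctuations & limit & width $a$ of $\phi$ & width $b$ of $\theta$ & $\lambda_1$\\ \hline
white, fixed covariance & $S\to\infty$ & $S^{-1/3}$ & $S^{-1/3}$ & $S^{2/3}$\\
weak, correlated in time & $\kappa\to0$ & $\kappa^{2/3}$ & $\kappa^{2/3}$ & $\kappa^{2/3}$\\
sublayer model (\ref{wall}) & $y^+\to0$ & $(y^+)^{4/3}$ & $(y^+)^{1/3}$ & $S(y^+)^{4/3}$\\
\hline\hline
\end{tabular}
\caption{Three shear-dominated families. The joint PDF of $(\phi/a,\theta/b)$ tends to (\ref{main}) in each case.}
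\label{tab}
\end{table}

\subsection{Anisotropy of stretching}
The moments $\langle n_y^2\rangle$ and $\langle n_z^2\rangle$ are produced by the tumbles, which have a probability of order $a$. Weak convergence does not determine them. We obtain a sharper result for the isotropic Kraichnan flow,
\begin{equation}
\langle\sigma_{ij}(t)\sigma_{kl}(t')\rangle=\frac D2\,(4\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl})\,\delta(t-t').
\end{equation}
Here $D_y=D_z=D$ and $a=b=(D/S)^{1/3}$. The noise acts on ${\bf n}$ as rotational diffusion with coefficient $D$,\cite{Turitsyn} so the same equation describes a rigid Brownian dumbbell in steady shear. In units of $D$ the generator is
\begin{equation}
{\cal L}=\Delta_{\rm s}+a^{-3}\,{\bf w}\cdot\nabla,\qquad {\bf w}=n_y({\bf e}_x-n_x{\bf n}),
\end{equation}
where $\Delta_{\rm s}$ is the Laplacian on the sphere. The stationary density $f$ is unique, smooth and even. All integrals below run over the hemisphere $n_x>0$, and $\int f=1$. Since all functions are even, integration by parts gives no boundary terms.

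\medskip\noindent
{\bf Theorem 3.} {\it Let $g({\bf n})=a\,\psi(an_x,n_y,n_z)$, with $\psi$ given by (\ref{psi}). As $S/D\to\infty$,}
\begin{equation}
\int|f-g|\,d\Omega=o(a).
\label{tv}
\end{equation}

\noindent{\it Proof.} We first estimate how well $g$ solves the stationary equation. Put $\rho=(n_y^2+n_z^2)^{1/2}$. By Theorem~1, $\int g=1$, and $g$ lies between two constant multiples of $a(a^2+\rho^2)^{-3/2}$. On each set $\rho\ge\rho_0>0$, the ratio $g/a$ converges uniformly to
\begin{equation}
g_0=2J\,(4n_y^2+n_z^2)^{-3/2}.
\end{equation}
Extend $g$ homogeneously with degree $-3$. On the unit sphere, $\Delta_{\rm s}g=(\Delta-6)g$ and ${\rm div}({\bf w}g)=y\,\partial_xg$. Equation (\ref{psieq}) gives $y\,\partial_xg=a^3x^2\Delta_\perp g$. The residual is therefore
\begin{equation}
{\cal R}={\cal L}^*g=\partial_x^2g+\rho^2\Delta_\perp g-6g,\qquad |{\cal R}|\le Cg .
\label{res}
\end{equation}
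The bound holds because the second derivatives of $\psi$ are at most $C\psi/|{\bf r}|^2$.

Let $h=f/g$ and ${\cal E}=\int g|\nabla h|^2$. From ${\cal L}h^2=2h{\cal L}h+2|\nabla h|^2$ and $\int f{\cal L}h=0$ we get
\begin{equation}
2{\cal E}=\int{\cal R}\,h^2 .
\label{energy}
\end{equation}

We next need an inequality of Hardy--Poincar\'e type.\cite{BBDGV} Write ${\bf n}=(\cos\chi,\sin\chi\cos\beta,\sin\chi\sin\beta)$ and ${\bf p}=(\chi/a)(\cos\beta,\sin\beta)$. The variable ${\bf p}$ ranges over a disc of radius $\pi/(2a)$, and the metric of the hemisphere is uniformly comparable to $a^2d{\bf p}^2$. Let $\bar h$ be the mean of $h$ over $|{\bf p}|<1$, and put $v=h-\bar h$.

The field $-{\bf p}(1+p^2)^{-5/2}$ points inward on the boundary of the disc and has divergence $(3p^2-2)(1+p^2)^{-7/2}$. Multiplying by $v^2$ and integrating by parts gives
\begin{equation}
\int\frac{(3p^2-2)\,v^2}{(1+p^2)^{7/2}}\,d{\bf p}\le
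2\Big(\int\frac{v^2\,d{\bf p}}{(1+p^2)^{5/2}}\Big)^{1/2}
\Big(\int\frac{|\nabla_{\bf p}v|^2\,d{\bf p}}{(1+p^2)^{3/2}}\Big)^{1/2}.
\end{equation}
For $p\ge1$ one has $3p^2-2\ge(1+p^2)/2$. On $p<1$ the ordinary Poincar\'e inequality applies to $v$. In the original variables we conclude that
\begin{equation}
\int\frac{g\,v^2}{a^2+\rho^2}\le C{\cal E},\qquad \int g|v|\le C(a{\cal E})^{1/2}.
\label{hardy}
\end{equation}
The second bound follows from the first and $\int g\,(a^2+\rho^2)\le Ca$.

Since $\int gh=1$, we have $|\bar h-1|\le\int g|v|$. Thus $\int|f-g|\le C(a{\cal E})^{1/2}$, and it suffices to prove ${\cal E}=o(a)$. Because $\int{\cal R}=0$, we may replace $h^2$ by $v^2+2\bar hv$ in (\ref{energy}). With (\ref{res}) and (\ref{hardy}) this gives
\begin{equation}
{\cal E}\le C\int g\,v^2+C\int g|v|+Ca\,{\cal E}.
\label{close}
\end{equation}

Suppose that $a/{\cal E}$ stays bounded along a sequence $a\to0$, and put $\tilde v=(a/{\cal E})^{1/2}v$. By (\ref{hardy}), $\tilde v$ is bounded in $H^1$ on every set $\rho>\rho_0$. A subsequence converges in $L^2$ on all these sets to a function $v_0$ with $\int\rho^{-5}v_0^2<\infty$. The equation ${\cal L}^*(gv)=-\bar h{\cal R}$ can be written as
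\begin{equation}
a^3\Delta_{\rm s}(g\tilde v/a)-{\rm div}({\bf w}\,g\tilde v/a)=-a^3\,\bar h\,(a/{\cal E})^{1/2}\,{\cal R}/a .
\end{equation}
The factor $\bar h(a/{\cal E})^{1/2}$ is bounded, and so is ${\cal R}/a$ on $\rho>\rho_0$. In the limit, ${\rm div}({\bf w}g_0v_0)=0$ in the sense of distributions. Since ${\rm div}({\bf w}g_0)=0$, it follows that ${\bf w}\cdot\nabla v_0=0$.

The field ${\bf w}$ is tangent to the meridians $\beta={\rm const}$ and is nonzero for $n_y\neq0$. So $v_0$ is constant along almost every meridian. The integral of $\rho^{-5}\sin\chi$ along a meridian diverges, which forces $v_0=0$.

Now split the integrals in (\ref{close}) at $\rho=\rho_0$. Use (\ref{hardy}) inside and $\tilde v\to0$ outside. This gives
\begin{equation}
\int g\,v^2\le{\cal E}\,[C\rho_0^2+o(1)],\qquad
\int g|v|\le(a{\cal E})^{1/2}\,[C\rho_0^{1/2}+o(1)].
\end{equation}
By assumption $(a{\cal E})^{1/2}\le C{\cal E}$. For small $\rho_0$ these bounds contradict (\ref{close}). Hence ${\cal E}=o(a)$. \hfill$\square$

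\medskip
Every bounded observable can thus be averaged with $g$ up to an error $o(a)$. In particular, (\ref{U}) holds in this sense at angles of order one. Equations (\ref{c}) and (\ref{asym}) give $\langle n_xn_y\rangle\simeq ca$. For the transverse moments, dominated convergence gives
\begin{equation}
\frac{\langle n_y^2\rangle}{a}\to\int n_y^2\,g_0\,d\Omega
=\pi J\int_0^{2\pi}\frac{\cos^2\beta\,d\beta}{(4\cos^2\beta+\sin^2\beta)^{3/2}},
\end{equation}
and likewise for $n_z^2$ with $\sin^2\beta$ in the numerator. Let ${\sf K}\approx2.1565$ and ${\sf E}\approx1.2111$ be the complete elliptic integrals of modulus $\sqrt3/2$. Then
\begin{equation}
\frac{\langle n_y^2\rangle}{a}\to\frac{2\pi J}{3}\,({\sf K}-{\sf E})\approx0.398,\qquad
\frac{\langle n_z^2\rangle}{a}\to\frac{2\pi J}{3}\,(4{\sf E}-{\sf K})\approx1.131 .
\label{moments}
\end{equation}
The spanwise moment exceeds the moment in the shear direction by a factor of about $2.84$, although the noise is isotropic.

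For rigid dumbbells of number density $n_d$ and time constant $\tau_r=1/(6D)$, the polymer viscosity is $\eta_p=3n_dk_BT\tau_r\langle n_y^2\rangle$.\cite{Bird} Equation (\ref{moments}) gives
\begin{equation}
\frac{\eta_p}{n_dk_BT\tau_r}\simeq\frac{2\pi J\,({\sf K}-{\sf E})}{6^{1/3}}\,(S\tau_r)^{-1/3}
\approx0.657\,(S\tau_r)^{-1/3}.
\end{equation}
The exponent is classical.\cite{HL,Oettinger} The coefficient usually quoted, $0.678$, comes from numerical solutions at finite shear rates.\cite{SS,Bird}

\section{Summary and discussion}

We have solved the two-angle Fokker--Planck equation for a stretched polymer in a shear-dominated flow. The cube of the streamwise extension behaves, after a change of clock, as an integrated Brownian motion. This leads to the joint PDF (\ref{main}), the polar PDF (\ref{ptheta}) and the distribution of tumbling planes (\ref{U}). Only the azimuthal marginal and the constants $J$ and $c$ were known in closed form before.

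The law requires neither isotropy, nor Gaussian statistics, nor white noise. Under conditions (C1) and (C2), the flow enters only through $S$, $D_y$ and $D_z$. The Lyapunov exponent is $\lambda_1\simeq c\,(D_yS^2)^{1/3}$, and its dependence on $S$ is set by that of $D_y$. It is $S^{2/3}$ for fixed noise and $S^{5/3}$ in the sublayer model. Since (\ref{main}) has no free parameter, angular PDFs measured in different shear-dominated flows should collapse after division by $a$ and $b$.

Two limitations remain. Thermal forces on elastic dumbbells have been neglected, so the results describe the stretched molecules and not the coiled ones. Moreover, in the bulk turbulence of Ref.~\onlinecite{DS} the fluctuating gradients exceed the mean shear and (C2) fails. We have therefore not derived the law $\lambda_1\sim S^{3/2}$ that was observed there. The angular PDF in the crossover between the two regimes is still not known in closed form.

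\end{document}
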